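\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\om}{\omega}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tS}{\mathrm{S}}

\begin{document}

\title[A short proof of the classification of 1-d CTMCs]{A short proof of the classification of one-dimensional continuous time Markov chains with polynomial transition rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu, Hansen and Wiuf classified continuous time Markov chains on the non-negative integers with polynomial rates and bounded backward jumps. We give a short, self-contained proof of their classification. Explosivity, recurrence, certain absorption, positive and null recurrence, and implosivity are all read off from one estimate of one passage time. That estimate uses only Dynkin's formula and the functions $\int_1^x y^{p-1}\dd y$. The results on quasi-stationary distributions follow from it through the Perron--Frobenius theorem for finite matrices and Doeblin's condition. Bounded and unbounded forward jumps are treated together, and so are chains with and without absorption.
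\end{abstract}

\maketitle

\section{Introduction}

Numbers of molecules, cells or infected individuals are often modelled by continuous time Markov chains (CTMCs) on $\N_0$ whose rates are polynomials in the state. In a stochastic reaction network, for instance, a reaction $n\tS\to n'\tS$ with rate constant $\kappa$ moves the chain from $x$ to $x+n'-n$ at rate $\kappa x(x-1)\cdots(x-n+1)$. Networks that look alike can behave very differently: one may explode while the other is positive recurrent \cite{ACKK}.

Xu, Hansen and Wiuf \cite{XHW} showed that four numbers decide the behaviour. Let $\lambda_\om(x)$ be the rate of a jump of size $\om$, and let $R$ be the largest degree of these polynomials. Define $\alpha,\gamma,\beta$ by
\begin{equation}\label{eq:moments}
m(x):=\sum_\om\om\lambda_\om(x)=\alpha x^R+\gamma x^{R-1}+O(x^{R-2}),\qquad
\frac12\sum_\om\om^2\lambda_\om(x)=(\gamma-\beta)x^R+O(x^{R-1}).
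\end{equation}
Here $\beta$ is defined only when there are finitely many jump sizes, and then $\gamma-\beta>0$. The main result of \cite{XHW} consists of its Theorems 3.1, 3.3, 3.7 and 3.9, summarized in its Table 1. (We follow the numbering and wording of the arXiv version.) The purpose of this paper is to prove that result more simply. Put
\begin{equation}\label{eq:dbv}
(d,b,v)=\begin{cases}(R-1,\ \alpha,\ 0)&\text{if }\alpha\ne0,\\ (R-2,\ \beta,\ \gamma-\beta)&\text{if }\alpha=0.\end{cases}
\end{equation}
In these terms the classification is Table~\ref{tab}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
&$d\le0$&$d>0$\\\hline
$b>0$&transient, non-explosive; NQ&explosive; NQ\\\hline
$b\le0$, $b\ge vd$&null recurrent; NQ&does not occur\\\hline
$b\le0$, $b<vd$&positive recurrent, non-implosive; ES if $d=0$&implosive; ES, UQ\\\hline
\end{tabular}
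\medskip
\caption{ES: exponentially ergodic. For absorbed chains, NQ: no quasi-stationary distribution (QSD); UQ: a unique, uniformly exponentially ergodic QSD.}\label{tab}
\end{table}

\subsection*{Brief description of the approach}
For $f_p(x)=\int_1^xy^{p-1}\dd y$, the generator satisfies
\[
Qf_p(x)=\bigl(b+vp+o(1)\bigr)x^{p+d}.
\]
Let $\tau$ be the time needed to fall below a high level $a$. The sign of the bracket at $p=0$ decides whether $\tau$ is finite. Its sign at $p=-d$ decides whether $\tau$ has finite mean.

The step that removes most of the case analysis is a Wald identity (Lemma~\ref{lem:wald}): whenever $\E_x\tau<\infty$, Dynkin's formula for $f_{-d}$ holds all the way up to $\tau$. In the second row of Table~\ref{tab} this is contradictory, which settles all null recurrent cases at once. In the third row it shows that $\E_x\tau$ is of the order of $\int_a^xy^{-d-1}\dd y$, so implosivity is the convergence of this integral at infinity. The same estimate keeps the Perron vectors of finite truncations of $Q$ from vanishing in the limit, and this yields the QSD.

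\subsection*{Comparison with results in the literature}
Birth-death processes were classified by Karlin and McGregor \cite{KM}. For general jumps, the proof in \cite{XHW} matches each property and its negation with a separate criterion and a Lyapunov function. The criteria come from Reuter \cite{R}, Lamperti \cite{L60}, Menshikov and Petritis \cite{MP}, Meyn and Tweedie \cite{MT}, and the theory of QSDs \cite{CV16,CV17,HZZ}. Null recurrence is split into four cases, which rest on estimates of stationary measures \cite{AI} and on non-existence of moments of hitting times.

The closest later work is by Kim, Moon and Kim \cite{KMK}. They allow far more general rates, for irreducible chains with finitely many jump sizes. They also invoke one Foster--Lyapunov criterion per property, with test functions $x^p(\log x)^q$ and $e^{px}$. Of all these criteria we retain only the standard drift condition for exponential ergodicity, and only for $d=0$.

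The ingredients have a history. Powers and logarithms as test functions go back to Lamperti \cite{L60,L63}; expansions like the one above appear in \cite{XHW,KMK}, and lower order corrections are a common device \cite{MPW}. Ruling out ergodicity by optional stopping or by bounded approximations of a submartingale is an idea of Tweedie \cite{T} and Kaplan \cite{K}. That fast return from infinity gives a uniformly attracting QSD is known from \cite{MSV,CV16}. We reprove this in our setting by two classical means, finite truncation \cite{S} and Doob's transform (see \cite{DM}). Our treatment of moments follows the pattern of \cite{L63,AIM}. What is added here is the reduction of the whole classification to Proposition~\ref{prop:key}, and its proof.

\subsection*{Outline}
Section~\ref{sec:prelim} fixes the setting and Section~\ref{sec:criteria} states the results. These include the companion results of \cite{XHW} on unbounded jumps and on moments. Section~\ref{sec:appl} has examples and Section~\ref{sec:proofs} the proofs. The standard facts we use are stated in the appendix.

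\section{Preliminaries and assumptions}\label{sec:prelim}

Let $Q=(q_{x,y})$ be a conservative rate matrix on an infinite set $\cY\subseteq\N_0$, and let $q_x=-q_{x,x}$. Let $Y_t$ be the minimal chain and $\zeta$ its life time. Write $\Omega$ for the set of jump sizes, $\lambda_\om(x)=q_{x,x+\om}$, and $Qf(x)=\sum_\om\lambda_\om(x)(f(x+\om)-f(x))$. Let $\partial\subset\cY$ be a finite closed set, possibly empty, and let $S=\cY\setminus\partial$. The assumptions are those of \cite{XHW}.
\begin{itemize}
\item[(A1)] $\Omega$ contains both positive and negative numbers.
\item[(A2)] $\Omega$ is bounded below, say by $-L$.
\item[(A3)] $\sum_\om|\om|\lambda_\om(x)<\infty$ for every $x\in\cY$.
\item[(A4)] For some $u\in\N$, every $\lambda_\om$ is a strictly positive polynomial on $\cY\cap[u,\infty)$. The degrees are bounded, with maximum $R$.
\item[(A5)] $S$ is irreducible.
\end{itemize}
If $\partial\ne\varnothing$, it is understood that $\partial$ can be reached from $S$.

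Summing $|P|$ over $R+1$ fixed states above $u$ defines a norm on the polynomials $P$ of degree at most $R$. By (A3), the series $\sum_\om\om\lambda_\om$ converges absolutely in this norm, hence coefficientwise. So $m$ is a polynomial on $\cY\cap[u,\infty)$, the numbers $\alpha,\gamma$ in \eqref{eq:moments} exist (with $\gamma=0$ if $R=0$), and
\begin{equation}\label{eq:dom}
\lambda_\om(x)\le c_\om x^R\quad(x\ge u),\qquad\text{where }\sum_\om|\om|c_\om<\infty.
\end{equation}
\emph{We assume throughout that $\Omega$ is finite or $\alpha\neq0$}, so that \eqref{eq:dbv} makes sense. The only exception is the last sentence of Theorem~\ref{th:expl}.

For $A\subseteq\cY$, let $\tau_A$ be the hitting time of $A$, and let $\tau_A^+$ be the first time in $A$ from the first jump on. These are infinite if there is no such time before $\zeta$. The chain is \emph{explosive} if $\bP_x(\zeta<\infty)>0$ for some, equivalently all, $x\in S$. It has \emph{certain absorption} if $\tau_\partial<\infty$ a.s.\ from every state. When $\partial=\varnothing$, it is \emph{implosive} if $\sup_x\E_x\tau_{\{y\}}<\infty$ for every $y$.

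Put $P_t(x,y)=\bP_x(Y_t=y)$ for $x,y\in S$. A probability measure $\nu$ on $S$ is \emph{stationary} if $\nu P_t=\nu$ for all $t$, and is a \emph{QSD} if $\bP_\nu(Y_t\in\cdot\mid t<\tau_\partial)=\nu$ for all $t$. It is \emph{quasi-ergodic} if
\[
\E_x\Bigl(\frac1t\int_0^tg(Y_s)\dd s\Bigm|t<\tau_\partial\Bigr)\to\nu(g)\qquad(t\to\infty)
\]
for all $x\in S$ and all bounded $g$. The \emph{$Q$-process} is the limit as $t\to\infty$, on bounded time intervals, of the chain conditioned on $t<\tau_\partial$. We write $\|\cdot\|$ for total variation, and $c,C$ for positive constants that may change from line to line.

\section{Criteria for dynamical properties}\label{sec:criteria}

The following dictionary is immediate from \eqref{eq:dbv}. The labels are those of \cite[Table 2]{XHW}.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
$b>0$, $d>0$&$\alpha>0$, $R>1$; or $\alpha=0$, $\beta>0$, $R>2$&(C1), (C2)\\
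$d\le0$&$R\le1$; or $\alpha=0$, $R=2$&(C4), (C5)\\
$b\le0$&$\alpha<0$; or $\alpha=0$, $\beta\le0$&(C3), (C6)\\
$b\le0$, $d>0$&$\alpha=0$, $\beta\le0$, $R>2$; or $\alpha<0$, $R>1$&(C18), (C19)
\end{tabular}
\end{center}
We also need the condition
\begin{equation}\label{P}
b\le0\quad\text{and}\quad b<vd.\tag{P}
\end{equation}
It holds exactly when $\alpha<0$, or when $\alpha=0$ and one of the following is true: $R>2$, $\beta\le0$; $R=2$, $\beta<0$; $R=1$, $\gamma<0$. This is the union of (C3), (C9), (C10) and (C11). Note that $b\le0$, $d>0$ implies \eqref{P}.

\subsection{Explosivity and non-explosivity}

\begin{theorem}\label{th:expl}
The chain is explosive if and only if $b>0$ and $d>0$. In that case it explodes a.s.\ if $\partial=\varnothing$. If $\Omega$ is infinite, $\alpha=0$ and $R\le2$, the chain is non-explosive.
\end{theorem}

\subsection{Recurrence, transience and certain absorption}

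\begin{theorem}\label{th:rec}
If $\partial=\varnothing$, the chain is recurrent for $b\le0$ and transient for $b>0$. If $\partial\ne\varnothing$, it has certain absorption if and only if $b\le0$.
\end{theorem}

\subsection{Positive recurrence and null recurrence}

\begin{theorem}\label{th:pos}
{\rm(i)} Let $\partial=\varnothing$. The chain is positive recurrent, that is, it has a (unique) stationary distribution $\pi$, if and only if \eqref{P} holds. It is null recurrent if and only if $vd\le b\le0$. If \eqref{P} holds and $d\ge0$, then
\[
\|P_t(x,\cdot)-\pi\|\le C(1+x)e^{-ct}\qquad(x\in\cY,\ t\ge0),
\]
and for $d>0$ the factor $1+x$ can be dropped.

{\rm(ii)} Let $\partial\ne\varnothing$. If \eqref{P} fails, there is no QSD. If $b\le0$ and $d>0$, there is a unique QSD $\nu$. It has support $S$, and for all probability measures $\mu$ on $S$,
\[
\|\bP_\mu(Y_t\in\cdot\mid t<\tau_\partial)-\nu\|\le Ce^{-ct}\qquad(t\ge0),
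\]
with $c,C$ independent of $\mu$. Moreover, the $Q$-process exists and has a unique stationary distribution $\tilde\pi$, which is also the unique quasi-ergodic distribution. It is proportional to $\eta\nu$, where $\eta$ is a bounded positive eigenfunction of $(P_t)$.
\end{theorem}

The exponential ergodicity in (i) covers (C17) and (C18). It also covers the case $\alpha=0$, $\beta<0$, $R=2$, which is not claimed in \cite{XHW} but is contained in \cite{KMK}.

\subsection{Implosivity}

\begin{theorem}\label{th:impl}
Let $\partial=\varnothing$. The chain is implosive if and only if $b\le0$ and $d>0$. In that case, for every non-empty $A\subseteq\cY$ there is $c>0$ with $\sup_x\E_xe^{c\tau_A}<\infty$. In particular, $\E_x\exp(\tau_A^\epsilon)<\infty$ for all $0<\epsilon<1$.
\end{theorem}

\subsection{Moments of hitting times}
This complement is not needed for the four theorems above. For $b\le0$, set
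\[
p_*=\begin{cases}
1/2&\text{if }\alpha=0,\ R=0,\ \text{ or }\ \alpha=\beta=0,\ R=2,\\
\beta/(\beta-\gamma)&\text{if }\alpha=0,\ R=1,\\
\infty&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{th:mom}
Let $b\le0$ and $B=\cY\cap[0,a]$, with $a$ large and fixed, and let $x>a$. Then $\E_x\tau_B<\infty$ if and only if \eqref{P} holds. If $\Omega$ is finite, then $\E_x\tau_B^p$ is finite for $0<p<p_*$ and infinite for $p>p_*$.
\end{theorem}

\begin{remark}
These theorems contain Theorems 3.1--3.10 of \cite{XHW}, apart from three points at which the wording there cannot be taken literally.
\begin{enumerate}
\item Exponential ergodicity is defined there by a bound for every initial law. For $d>0$ we prove this. For $d=0$ we obtain all initial laws with finite mean, and some restriction is necessary (Example~\ref{ex:mm}).
\item Theorem 3.7(ii) there calls $\nu$ itself quasi-ergodic. The correct measure is $\tilde\pi$, as the appendix of \cite{XHW} records. The two differ: a constant $\eta$ would force a constant absorption rate on $S$, whereas this rate is positive somewhere and zero at large states.
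\item For $\alpha=\beta=0$, $R=2$, Theorem 3.5(i) there asserts finite moments of all orders below $1$. The true threshold is $1/2$.
\end{enumerate}
\end{remark}

\section{Applications}\label{sec:appl}

\begin{example}
Consider the two networks from \cite{ACKK} that motivate \cite{XHW}, on $\cY=\N$:
\[
\tS\underset{2}{\overset{1}{\rightleftharpoons}}2\tS\underset{4}{\overset{4}{\rightleftharpoons}}3\tS\underset{1}{\overset{6}{\rightleftharpoons}}4\tS\overset{1}{\to}5\tS,\qquad\qquad
\tS\underset{2}{\overset{1}{\rightleftharpoons}}2\tS\underset{1}{\overset{3}{\rightleftharpoons}}3\tS\overset{1}{\to}4\tS.
\]
The first has $(d,b,v)=(2,1,1)$ and explodes a.s. The second has $(d,b,v)=(1,0,1)$ and is implosive.
\end{example}

\begin{example}\label{ex:mm}
The network $\varnothing\rightleftharpoons\tS$ with unit rate constants has $(d,b,v)=(0,-1,0)$. It is exponentially ergodic but not implosive, and $\pi$ is Poisson. Given $Y_0=x$, the variable $Y_t$ dominates a binomial variable with parameters $x$ and $e^{-t}$. If $\mu([n,\infty))\sim1/\log n$, the initial states above $e^{2t}$ give $\bP_\mu(Y_t\ge t)\ge c/t$ for large $t$. So the convergence from $\mu$ is not exponential.
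\end{example}

\section{Proofs}\label{sec:proofs}

Fix a state $x_0\in S$. For a level $a>L+\max(\partial\cup\{u,x_0\})$, put
\[
B=\cY\cap[0,a],\qquad\tau=\tau_B,\qquad\sigma_n=\inf\{t:Y_t>n\},\qquad T_n=\tau\wedge\sigma_n.
\]
From $x>a$ the chain can enter $B$ only at a point of $(a-L,a]$, and such a point lies in $S$. By (A1) and (A4) the chain can always move upwards from $x>a$. So Dynkin's formula (F1) of the appendix applies at $T_n$:
\begin{equation}\label{eq:dynkin}
\E_xf(Y_{T_n})=f(x)+\E_x\int_0^{T_n}Qf(Y_t)\dd t\qquad(a<x\le n).
\end{equation}
Since the chain cannot explode inside a finite set, $T_n\uparrow\tau\wedge\zeta$.

\subsection{The passage time}
For $x\ge1$ and $k>0$, let
\[
f_p(x)=\int_1^xy^{p-1}\dd y,\qquad f_{p,k}(x)=\int_1^xy^{p-1}e^{-y/k}\dd y.
\]
Each $f_{p,k}$ is bounded, and $f_{p,k}\to f_p$ as $k\to\infty$.

\begin{lemma}\label{lem:gen}
Let $p\in\mathbb R$, with $p\le1$ if $\Omega$ is infinite. As $x\to\infty$,
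\begin{equation}\label{eq:gen}
Qf_p(x)=\bigl(b+vp+o(1)\bigr)x^{p+d},
\end{equation}
where the $o(1)$ is $O(1/x)$ if $\alpha=0$. Moreover, $|Qf_{p,k}(x)|\le Cx^{p+d}$ for $x>a$, uniformly in $k$.
\end{lemma}

\begin{proof}
Let $\alpha\ne0$. The increments of $f_p$ and $f_{p,k}$ from $x$ to $x+\om$ are at most $C|\om|x^{p-1}$ in absolute value. This is clear for bounded jumps, and otherwise follows from $p\le1$ and $\om\ge-L$. Also $x^{1-p}(f_p(x+\om)-f_p(x))\to\om$. Both claims follow from \eqref{eq:dom} and dominated convergence.

Let $\alpha=0$, so that the jumps are bounded. Taylor's formula and \eqref{eq:moments} give
\[
Qf_p(x)=\gamma x^{R-1}x^{p-1}+vx^R(p-1)x^{p-2}+O(x^{R+p-3}),
\]
which is \eqref{eq:gen} because $\gamma-v=b$. The second claim follows from Taylor's formula with one term fewer, since $m(x)=O(x^{R-1})$, $|f_{p,k}'(x)|\le x^{p-1}$ and $|f_{p,k}''(x)|\le(|p-1|+1)x^{p-2}$.
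\end{proof}

\begin{lemma}[Wald identity]\label{lem:wald}
If $x>a$, $\E_x\tau<\infty$ and $p\le-d$, then
\[
\E_xf_p(Y_\tau)=f_p(x)+\E_x\int_0^\tau Qf_p(Y_t)\dd t.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:gen} applies, since $-d=1-R\le1$ when $\Omega$ is infinite. It gives $|Qf_{p,k}|\le C$ above $a$, uniformly in $k$. Apply \eqref{eq:dynkin} to the bounded function $f_{p,k}$, let $n\to\infty$, and then let $k\to\infty$. Both limits are justified by dominated convergence: $\tau$ is integrable, $Y_\tau$ takes finitely many values, and $Qf_{p,k}\to Qf_p$ pointwise.
\end{proof}

\begin{proposition}\label{prop:key}
The following hold for all large $a$ and all states $x>a$.
\begin{itemize}
\item[(a)] If $b>0$, then $\bP_x(\tau=\infty)>0$. If also $d>0$, then $\E_x(\tau\wedge\zeta)<\infty$.
\item[(b)] If $b\le0$, then $\bP_x(\tau<\infty)=1$.
\item[(c)] If \eqref{P} holds, then, with $c,C$ independent of $a$ and $x$,
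\[
c\int_a^xy^{-d-1}\dd y\le\E_x\tau\le C\int_{a-L}^xy^{-d-1}\dd y.
\]
\item[(d)] If $vd\le b\le0$, then $\E_x\tau=\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
In each part, $a$ is taken so large that the stated inequality for $Q$ holds above $a$.

(a) Choose $0<\epsilon<1$ with $b-v\epsilon>0$. By \eqref{eq:gen}, the function $g(x)=x^{-\epsilon}=1-\epsilon f_{-\epsilon}(x)$ satisfies $Qg\le-cx^{d-\epsilon}$. Letting $n\to\infty$ in \eqref{eq:dynkin} gives
\[
a^{-\epsilon}\,\bP_x(\tau<\infty)+c\,\E_x\int_0^{\tau\wedge\zeta}Y_t^{d-\epsilon}\dd t\le x^{-\epsilon}.
\]
So $\bP_x(\tau<\infty)<1$. If $d>0$, then $d\ge1$ and the integrand is at least $1$.

(b) The function $h=f_0+f_{-1/2}$ is non-negative, increasing and unbounded, and $Qh\le0$. Indeed, if $b<0$, both summands have negative drift. If $b=0$, then $\alpha=0$ and $Qh=x^d\bigl(-\frac v2x^{-1/2}+O(1/x)\bigr)$. By \eqref{eq:dynkin}, $\bP_x(\sigma_n<\tau)\le h(x)/h(n)\to0$. As $T_n<\infty$ a.s., the claim follows.

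(c) Since $Qf_{-d}\to b-vd<0$, we have $-C'\le Qf_{-d}\le-c'$ for positive constants $c',C'$. By \eqref{eq:dynkin}, $c'\,\E_xT_n\le f_{-d}(x)-f_{-d}(a-L)$. Since $T_n\uparrow\tau$ by (b), this gives the upper bound. Lemma~\ref{lem:wald} now applies and gives $f_{-d}(x)-f_{-d}(a)\le C'\,\E_x\tau$.

(d) Here necessarily $\alpha=0$. The function $h=f_{-d}-f_{-d-1/2}$ is strictly increasing on $[1,\infty)$, and
\[
Qh=(b-vd)(1-x^{-1/2})+\tfrac v2x^{-1/2}+O(1/x)\ge0.
\]
If $\E_x\tau$ were finite, Lemma~\ref{lem:wald} would give $h(x)\le\E_xh(Y_\tau)\le h(a)$, contradicting $x>a$.
\end{proof}

From now on, (a)--(d) refer to this proposition.

\subsection{Proof of Theorem~\ref{th:expl}}
Let $b>0$ and $d>0$. By (a), $\bP_x(\zeta<\infty)\ge\bP_x(\tau=\infty)>0$. If $\partial=\varnothing$, the chain is transient by (a), so it makes finitely many visits to $B$. Each sojourn outside $B$, including the last, lasts a finite time by (a). Hence $\zeta<\infty$ a.s.

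Let $b\le0$. By (b), the chain either stops jumping or visits the finite set $B$ infinitely often. So it does not explode.

Finally let $d\le0$, allowing also an infinite $\Omega$ with $\alpha=0$ and $R\le2$. Then $m(x)\le C(1+x)$, and by concavity $Q\log(1+x)\le m(x)/(1+x)\le C$ on $\cY$. Dynkin's formula at $t\wedge\sigma_n$ gives
\[
\log(1+n)\,\bP_x(\sigma_n\le t)\le\log(1+x)+Ct.
\]
Letting $n\to\infty$, we get $\bP_x(\zeta\le t)=0$.\qed

\subsection{Proof of Theorem~\ref{th:rec}}
Let $A=\{x_0\}$ if $\partial=\varnothing$, and $A=\partial$ otherwise. Both assertions say that $A$ is hit a.s.\ from every state if and only if $b\le0$. For $b>0$ use (a) and $A\subseteq B$. For $b\le0$ use (b) and Lemma~\ref{lem:finite}.\qed

\subsection{Proof of Theorem~\ref{th:pos}}
\emph{Positive recurrence.} Let $\partial=\varnothing$. If \eqref{P} fails, then $\E_x\tau_{\{x_0\}}\ge\E_x\tau=\infty$ for $x>a$ by (a) or (d), so the chain is not positive recurrent.

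Suppose \eqref{P} holds. Then $\sum_{y\neq z}q_{z,y}\E_y\tau<\infty$ for every $z$. For finite $\Omega$ this follows from (c). For infinite $\Omega$ we have $d\ge-1$, so $\E_y\tau\le Cy$ by (c), and (A3) applies. Hence $\E_z\tau_B^+<\infty$, and Lemma~\ref{lem:finite} gives
\begin{equation}\label{eq:point}
\E_x\tau_A\le C_A(1+\E_x\tau)\qquad\text{for all }x\text{ and all non-empty }A.
\end{equation}
Taking $A=\{x_0\}$ and summing over the first jump from $x_0$ shows that the mean return time to $x_0$ is finite. The criterion for null recurrence now follows from Theorem~\ref{th:rec}.

\smallskip
\emph{Non-existence of QSDs.} Let $\partial\ne\varnothing$ and let $\nu$ be a QSD. Then $\nu P_t=r(t)\nu$ with $r(t)=\bP_\nu(t<\tau_\partial)$. Hence $r(t+s)=r(t)r(s)$, and $\nu$ has support $S$ by irreducibility. Since $\partial$ can be reached, $r(1)<1$, so $\E_\nu\tau_\partial<\infty$. Thus $\E_x\tau\le\E_x\tau_\partial<\infty$ for $x>a$, and \eqref{P} holds by (a) and (d).

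\smallskip
\emph{Exponential ergodicity for $d=0$.} Here \eqref{P} means $b<0$. Choose $0<\epsilon\le1$ with $b+v\epsilon<0$. By \eqref{eq:gen}, $V(x)=1+x^\epsilon$ satisfies $QV\le-cV+C$ on $\cY$, and (F5) applies.

\smallskip
\emph{The case $b\le0$, $d>0$.} By (c), $\sup_x\E_x\tau\le C(a-L)^{-d}$. Fix $a$ so large that
\begin{equation}\label{eq:fast}
\sup_x\E_x\tau\le\tfrac12\min(1,1/q_{x_0}).
\end{equation}
From any $x\in S$, the chain reaches $B\cap S$ by time $1$ with probability at least $1/2$. For each of the finitely many $z\in B\cap S$, the function $t\mapsto P_t(z,x_0)$ is continuous and positive on $[1,2]$. By the strong Markov property,
\begin{equation}\label{eq:doeblin}
\delta:=\inf_{x\in S}P_2(x,x_0)>0.
\end{equation}
If $\partial=\varnothing$, Doeblin's theorem (F4) completes the proof of (i).

Let $\partial\ne\varnothing$. We first construct $\eta$. For $n>a$, apply (F3) to the restriction of $Q$ to $D_n=S\cap[0,n]$. This gives $\eta_n\ge0$, vanishing off $D_n$, with
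\[
\max\eta_n=1,\qquad Q\eta_n=-\theta_n\eta_n\ \text{ on }D_n,\qquad0\le\theta_n\le q_{x_0}.
\]
We claim that $\max_B\eta_n\ge1/2$. Take $x$ with $\eta_n(x)=1$. If $x\notin B$, then \eqref{eq:dynkin} and \eqref{eq:fast} give
\[
\max_B\eta_n\ge\E_x\eta_n(Y_{T_n})\ge1-q_{x_0}\E_x\tau\ge\tfrac12.
\]
Since $B$ is finite, along a subsequence $\theta_n\to\theta\geq0$ and $\eta_n\to\eta$ pointwise, with $0\le\eta\le1$ and $\eta\not\equiv0$. The eigenvalue equation on $D_n$ says that
\[
\E_x\bigl(\eta_n(Y_t);\ t<\tau_\partial\wedge\sigma_n\bigr)=e^{-\theta_nt}\eta_n(x).
\]
There is no explosion, so dominated convergence gives $P_t\eta=e^{-\theta t}\eta$. Irreducibility yields $\eta(x_0)>0$, and then \eqref{eq:doeblin} yields $\eta\ge\delta\eta(x_0)$ on $S$.

It follows that
\[
\tilde P_t(x,y)=e^{\theta t}P_t(x,y)\,\eta(y)/\eta(x)
\]
is an irreducible Markov semigroup on $S$ with $\tilde P_2(x,x_0)\ge\delta\eta(x_0)$. By (F4) it converges, uniformly and exponentially fast, to its unique stationary distribution $\tilde\pi$, which has support $S$. Put $Z=\tilde\pi(1/\eta)$ and $\nu=\tilde\pi/(Z\eta)$. As $1/\eta$ is bounded, we have, uniformly in $x\in S$ and $|g|\le1$,
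\begin{equation}\label{eq:asym}
e^{\theta t}P_tg(x)=\eta(x)\,\tilde P_t(g/\eta)(x)=Z\eta(x)\bigl(\nu(g)+O(e^{-ct})\bigr).
\end{equation}
Integrate against $\mu$ and divide by the same expression with $g=1$. This proves the uniform convergence to $\nu$, and so no other measure can be a QSD. The identity $\tilde\pi\tilde P_t=\tilde\pi$ reads $\nu P_t=e^{-\theta t}\nu$, so $\nu$ is one.

Finally, let $\tilde\bP_x$ be the law of the chain with semigroup $\tilde P_t$. For an event $\Gamma$ determined by the path up to time $s\le t$, the Markov property and \eqref{eq:asym} give
\[
\bP_x(\Gamma\mid t<\tau_\partial)=\E_x\Bigl(\frac{P_{t-s}1(Y_s)}{P_t1(x)};\ \Gamma,\ s<\tau_\partial\Bigr)=\tilde\bP_x(\Gamma)+O(e^{-c(t-s)}).
\]
So $\tilde\bP_x$ is the law of the $Q$-process. In particular, for bounded $g$,
\[
\E_x(g(Y_s)\mid t<\tau_\partial)=\tilde\pi(g)+O(e^{-cs}+e^{-c(t-s)}).
\]
Averaging over $s\in[0,t]$ shows that $\tilde\pi$ is the quasi-ergodic distribution.\qed

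\subsection{Proof of Theorem~\ref{th:impl}}
By (a), (c) and (d), $\sup_x\E_x\tau$ is finite if and only if \eqref{P} holds and $\int^\infty y^{-d-1}\dd y<\infty$. This is the condition $b\le0$, $d>0$. If it fails, the chain is not implosive, because $\tau_{\{x_0\}}\ge\tau$. If it holds, then $\sup_x\E_x\tau_A<\infty$ for every non-empty $A$ by \eqref{eq:point}, and \eqref{eq:geom} gives the exponential moment.\qed

\medskip
This completes the proof of the classification.

\subsection{Proof of Theorem~\ref{th:mom}}
The first assertion is (c) and (d). Let $\Omega$ be finite. If $d>0$, all moments are finite by (c) and \eqref{eq:geom}, so let $d\le0$.

We may raise $a$ depending on $p$. Indeed, finite moments pass to lower levels by Lemma~\ref{lem:finite}. Infinite moments do too, because from $x>a$ the chain can climb above any level by forward jumps.

Define $z(x)=x^{-d}$ if $d<0$, $z(x)=\log x$ if $d=0>b$, and $z(x)=(\log x)^2$ if $d=b=0$. For $d=0$, Taylor's formula gives, as in Lemma~\ref{lem:gen},
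\[
Q(\log x)^q=q(\log x)^{q-1}\bigl(b+v(q-1)/\log x+O(1/x)\bigr).
\]
Together with \eqref{eq:gen}, this shows that for $p>0$,
\[
Qz^p=(\kappa_p+o(1))z^{p-1},
\]
where $\kappa_p$ equals $p|d|(b+vp|d|)$, $pb$ and $2p(2p-1)v$ in the three cases. In each case $\kappa_p$ has the sign of $p-p_*$.

Let $0<p<p_*$ and $r=\min(p,1)$. Applying \eqref{eq:dynkin} to $z^p$ gives $\bP_x(\sigma_n<\tau)\le z(x)^p/z(n)^p$. Since $Qz^r\le-cz(n)^{r-1}$ on $(a,n]$, applying it to $z^r$ gives $\sup_y\E_yT_n\le Cz(n)$. Choose the real number $n$ so that $z(n)^p=2^k$. By \eqref{eq:geom}, for large integers $k$,
\[
\bP_x\bigl(\tau>2Ck\,2^{k/p}\bigr)\le(z(x)^p+1)\,2^{-k}.
\]
Hence all moments of order below $p$ are finite.

Let $p>p_*$. Now $Qz^p\ge0$ and the jumps are bounded, so \eqref{eq:dynkin} gives $\bP_x(\sigma_n<\tau)\ge c_xz(n)^{-p}$ with $c_x>0$. Next take a state $y$ with $w:=z(y)\ge2z(a)$, and let $D$ be the finite set of states above $a$ where $z<2w$. On $D$ we have
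\[
Q(z-w)^2=Qz^2-2wQz\le Cw,
\]
and on leaving $D$ we have $(z-w)^2\ge w^2/4$. So (F1) gives $\bP_y(\tau\le t)\le4Ct/w$, and thus $\bP_y(\tau>cz(y))\ge1/2$. By the strong Markov property at $\sigma_n$, for large $n$,
\[
\bP_x(\tau>cz(n))\ge\tfrac12c_xz(n)^{-p}.
\]
Hence all moments of order above $p$ are infinite.\qed

\appendix

\section{Classical tools}

\begin{itemize}
\item[(F1)] \emph{Dynkin's formula.} Let $T$ be the exit time from a finite set $D$, and suppose $\sum_{y\ne x}q_{x,y}|f(y)|<\infty$ for $x\in D$. Then
\[
\E_xf(Y_{t\wedge T})=f(x)+\E_x\int_0^{t\wedge T}Qf(Y_s)\dd s\qquad(x\in D,\ t\geq0).
\]
If $D$ can be left from each of its states, then $\E_xT<\infty$ and one may take $t=\infty$.

\item[(F2)] \emph{Basic facts} \cite[Chapter 3]{N}. An irreducible chain is recurrent if and only if a given state is hit a.s.\ from every state. It is positive recurrent if and only if it has a stationary distribution; this is then unique, and all mean hitting times are finite. If $y$ can be reached from $x$, then $\bP_x(Y_t=y)$ is continuous and positive for $t>0$. For a hitting time $T$, Markov's inequality and the Markov property give
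\begin{equation}\label{eq:geom}
\sup_x\E_xT\le K\quad\Longrightarrow\quad\sup_x\bP_x(T>2kK)\le2^{-k}\quad(k\in\N).
\end{equation}

\item[(F3)] \emph{Perron--Frobenius} \cite[Chapter 8]{HJ}. A finite square matrix with non-negative off-diagonal entries has a non-zero, non-negative eigenvector whose eigenvalue lies between the largest diagonal entry and the largest row sum. (Add a multiple of the identity to make the matrix non-negative.)

\item[(F4)] \emph{Doeblin's theorem.} If a Markov semigroup on a countable set satisfies $P_{t_0}(x,x_0)\ge\delta>0$ for all $x$, then it has a unique stationary distribution $\pi$, and $\|P_t(x,\cdot)-\pi\|\le2(1-\delta)^{\lfloor t/t_0\rfloor}$ for all $x$ and $t$.

\item[(F5)] \emph{Drift condition} \cite[Theorems 6.1 and 7.1]{MT}. Suppose $Q$ is irreducible, $V\ge1$, $V(x)\to\infty$ and $QV\le-cV+C$. Then there is a stationary distribution $\pi$, and $\|P_t(x,\cdot)-\pi\|\le C'V(x)e^{-c't}$ for some $c',C'>0$.
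\end{itemize}

The last tool is the usual passage from one target set to another.

\begin{lemma}\label{lem:finite}
Let $B$ be a finite set that is hit a.s.\ from every state, and let $A$ be a set that can be reached from every state. Then $\tau_A<\infty$ a.s. If $p>0$ and $\E_z(\tau_B^+)^p<\infty$ for all $z\in B\setminus A$, then $\E_x\tau_A^p\le C(1+\E_x\tau_B^p)$, with $C$ independent of $x$.
\end{lemma}

\begin{proof}
Let $N$ be the number of visits of the jump chain to $B$ before it enters $A$. There are $k$ and $\delta>0$ such that, from each state of $B$, the jump chain enters $A$ within $k$ steps with probability at least $\delta$. So $\bP_x(N>jk)\le(1-\delta)^j$.

Let $\xi_i$ be the time from the $i$th visit to $B$ to the next. Then $\tau_A\le\tau_B+\sum_{i=1}^N\xi_i<\infty$ a.s. The event $\{N\ge i\}$ is decided by the time of the $i$th visit, so $\E_x(\xi_i^p;\,N\ge i)\le C\,\bP_x(N\ge i)$. These bounds decay geometrically in $i$, uniformly in $x$. Sum them, using Minkowski's inequality if $p\ge1$ and subadditivity if $p<1$.
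\end{proof}

\end{document}
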